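# Learning with Minimal Information in Games with Strategic Complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dampened gradient approximation process, a payoff-based learning rule due to Bervoets, Bravo and Faure, in smooth games with strategic complements. Under a weak condition on the exploration noise, bounded realizations converge almost surely to a stable Nash equilibrium in three cases: complementarities follow an undirected network; they are irreducible and players avoid the boundary; or stationary points are nondegenerate, which is generic. Bipartite graphs are always allowed. The first and third cases also allow corner equilibria and reducible complementarities. Convergence does not extend to all games with strategic complements. It fails in an eight-player game with nine equilibria, and in an eleven-player game play can stay away from every equilibrium.

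## 1 Introduction

In this paper we ask whether players who observe only their own payoffs learn a stable Nash equilibrium whenever actions are strategic complements. The learning rule is the *dampened gradient approximation process* (DGAP) of Bervoets, Bravo and Faure (2018), henceforth BBF. We quote their arXiv version throughout.

Theorem 1 of BBF asserts almost sure convergence to a stable equilibrium under three conditions: externalities are symmetric in sign, every player wants to move away from zero, and the interaction graph is non-bipartite. Its proof uses a fourth condition, irreducibility of the Jacobian of the mean dynamics. This does not follow from the other three, because the interaction graph records first derivatives of payoffs and the Jacobian records second derivatives.

One would like convergence in *every* game with strategic complements, as announced in the abstracts of both versions of BBF. We show how far this is true.

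In Section 3 we prove convergence to a single stable equilibrium in network games, in irreducible games and in regular games (Theorem 1). Symmetry and non-bipartiteness are replaced by a much weaker noise condition. Network games and regular games need neither irreducibility nor any assumption at the boundary. For two of these classes we also remove the noise condition, for almost every initial profile (Theorem 2).

In Section 4 we disprove the unrestricted statement (Theorem 3). It fails even with finitely many equilibria and under all the stated hypotheses of BBF. What remains true under those hypotheses, for a connected interaction graph, is that some limit point is a stable equilibrium. Without the boundary assumption even this is false.

Our main tool is a comparison principle valid in every game with strategic complements (Proposition 2). It lets us insert an open set of deterministic trajectories between two realizations of the process. Convergence then reduces to a question about the differential equation alone.

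***Related Literature***

The closest result is Theorem 4.4 of Benaïm and Faure (2012), which builds on Benaïm (2000) and on which BBF rely. For an irreducible cooperative field with nondegenerate noise, it shows that the limit set is an ordered arc of stable equilibria, and a point if the field is analytic. Jiang, Sheng and Wang (2024) study zero-noise limits of diffusions, also assuming irreducibility and nondegenerate noise. Pemantle (1990), Brandière and Duflo (1996) and Raimond and Tarrès (2023) exclude convergence to given unstable points or normally hyperbolic sets. Bandit learning in concave games, as in Bravo, Leslie and Mertikopoulos (2018), relies on a monotonicity condition that forces uniqueness of equilibrium.

We borrow several ideas. Combining a push of the size of the noise with Lévy's zero-one law is the scheme of Benaïm and Faure (2012). Shadowing at a rate chosen in a spectral gap appears in Benaïm (2016); we ask only for inequalities, and then a gap always exists. Comparing an orbit with time shifts of a lower orbit goes back to Hirsch (1985), and generic convergence of irreducible cooperative flows is classical (Smith, 1995). Our counterexample uses the device of Sontag and Wang (2005), in which two slow variables approach zero from opposite sides.

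## 2 The model

### 2.1 Definitions and hypotheses

Players $i\in\mathcal N=\{1,\dots,N\}$ choose a profile in $X=[0,+\infty[^N$. Payoffs $u_i$ are $\mathcal C^\infty$ on $\mathbb R^N$, and $g_i=\partial_iu_i$. All games have *strategic complements*: $\partial_jg_i\ge0$ on $X$ for $j\ne i$.

Inequalities, logarithms and exponentials of vectors are coordinatewise, and $x\ll y$ means $x_i<y_i$ for all $i$. We write $|\cdot|$ for the $\ell^1$ norm, $\mathbf e_i$ for the basis vectors, $\mathbf 1=\sum_i\mathbf e_i$, and $\lambda(Q)$ for the largest real part of an eigenvalue of $Q$.

BBF use the following hypotheses. Only the first is a standing assumption here.

**Hypothesis 1.** For each $i$ and $x_{-i}$, the function $g_i(\cdot,x_{-i})$ is positive below some point of $[0,+\infty[$ and negative above it.

**Hypothesis 2.** For $i\neq j$, the derivatives $\partial_ju_i$ and $\partial_iu_j$ have the same sign at every profile.

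**Hypothesis 3.** $g_i(0)>0$ for every $i$.

The *interaction graph* at $x$ links $i$ and $j$ when $\partial_ju_i(x)\neq0$.

### 2.2 The learning process

Let $\gamma_n=1/(n+1)$, and let the $\epsilon^i_n$ be independent uniform signs. From a profile in $\operatorname{Int}X$, the DGAP evolves by
$$x^i_{n+1}=x^i_n\Big(1+\epsilon^i_n\big[u_i(x_n+\gamma_n\epsilon_n)-u_i(x_n)\big]\Big).$$
Let $\Omega_R$ be the event that $x_n\in\,]0,R]^N$ for all $n$. Like BBF, we work on the event $\Omega_b=\bigcup_R\Omega_R$ that the process is well defined and bounded.

The mean dynamics is
$$\dot x=F(x),\qquad F_i(x)=x_ig_i(x),\tag{1}$$
with flow $\varphi_t$. In the coordinates $y=\log x$ it reads $\dot y=g(e^y)$, with Jacobian
$$A(x)=\big(x_j\,\partial_jg_i(x)\big)_{ij}.$$
The noise is described, for $i<j$, by
$$V_{ij}=\partial_ju_i\,\mathbf e_i+\partial_iu_j\,\mathbf e_j,\qquad M^{ij}_n=\sum_{m\ge n}\gamma_m\epsilon^i_m\epsilon^j_m .$$
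Put $t_n=\sum_{m<n}\gamma_m=\log n+O(1)$. The *path* of a realization is the function $Y$, affine on each $[t_n,t_{n+1}]$, with
$$Y(t_n)=\log x_n+\sum_{i<j}M_n^{ij}V_{ij}(x_n).$$
Its *error* is $|\dot Y-g(e^Y)|$.

**Proposition 1.**

*(i) For each $R$ there is $C$ such that, if $n$ is large, $x_n\in\,]0,R]^N$ and $|M_n|\le1$, then the error on $]t_n,t_{n+1}[$ is at most $C(|M_n|+\gamma_n)$.*

*(ii) Almost surely, $|M_m|\le m^{-1/4}$ for large $m$. There is $C_0$ such that, for each $n\geq 1$, with probability at least $1/2$ we have $|M_m|\le C_0(nm)^{-1/4}$ for all $m\ge n$.*

*(iii) Almost surely on $\Omega_b$, if $(x_n)$ converges then its limit is a Nash equilibrium. Under Hypothesis 3, all its limit points are interior.*

Proofs are gathered in the appendix.

### 2.3 Limit sets

Let $\mathcal L$ be the set of limit points of $(x_n)$, $Z$ the set of zeros of $F$, and $NE\subset Z$ the set of Nash equilibria. As in BBF, $p\in NE$ is *stable*, written $p\in NE^S$, if $\lambda(DF(p))\le0$. We also use the closed set
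$$Z_0=\{p\in Z:\lambda(A(p))\le0\}.$$
If $p\in Z$ has support $S$, the eigenvalues of $DF(p)$ are those of $A_{SS}(p)$ and the numbers $g_j(p)$ for $j\notin S$. The columns of $A(p)$ outside $S$ vanish. Hence
$$NE\cap Z_0=NE^S,\qquad Z_0\cap\operatorname{Int}X\subset NE^S.\tag{2}$$

## 3 Strategic complements

Exploration is *effective* at $x$ if the span of the $V_{ij}(x)$ contains a vector $\xi\ge0$ with $e^{A(x)}\xi\gg0$. In words, the noise can raise some actions without lowering any, and complementarities pass this increase on to everyone.

**Hypothesis 4.** Exploration is effective at every point of $X$. If Hypothesis 3 holds, we require this only on $\operatorname{Int}X$.

BBF use Hypothesis 2 and a connected non-bipartite graph to make the $V_{ij}(x)$ span $\mathbb R^N$. Much less is needed here. Under Hypothesis 2, each $V_{ij}(x)$ or its opposite is nonnegative. So it suffices that no player be isolated in the interaction graph. If $A(x)$ is irreducible, a single link suffices.

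**Definition 1.** A game is

- a *network game* if there is an undirected graph on $\mathcal N$ such that, for $j\neq i$, we have $\partial_jg_i>0$ on $X$ when $i\sim j$ and $\partial_jg_i\equiv0$ otherwise;
- *irreducible* if Hypothesis 3 holds and $A(x)$ is irreducible on $\operatorname{Int}X$;
- *regular* if $DF$ is invertible at every point of $Z_0$.

Every game with strict complements is a network game, on the complete graph. Regularity is generic: by Sard's theorem on each face of $X$, it holds after adding almost any constant vector to $g$.

**Theorem 1.** *Assume Hypothesis 4. From every initial profile, the following holds almost surely on $\Omega_b$.*

*(i) If $(x_n)$ converges, its limit belongs to $NE^S$. Under Hypothesis 3, $\mathcal L\cap NE^S\neq\emptyset$, whether or not $(x_n)$ converges.*

*(ii) If the game is a network game, or is irreducible, or is regular, then $(x_n)$ converges to a point of $NE^S$.*

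The irreducible case contains the setting in which the proof of BBF operates. Network games may have continua of equilibria, degenerate corner equilibria, and players whose disappearance disconnects the network. Regular games may have any pattern of complementarities, including one-way links that vary with the profile.

The proof rests on three propositions. The first needs no irreducibility.

**Proposition 2.** *For every $R$ there are $\beta\in\,]0,1/4[$ and a smooth map $\Phi:\mathbb R^N\to\mathbb R^N$ such that*
$$\mathcal T\Phi:=A\Phi+\beta\Phi-D\Phi\,F\ \ge\ \mathbf 1\qquad\text{on }[0,R]^N.$$

The map $\Phi$ may have coordinates of both signs. Adding a small multiple of $e^{-\beta t}\Phi(e^Y)$ to a path $Y$ absorbs its error and produces a subsolution.

Say that two realizations with paths $Y,Y'$ form a *separated pair* if there are a time $t_*$ and a nonempty open set $O\subset\operatorname{Int}X$ such that the solutions $z$ of (1) with $z(t_*)\in O$ are uniformly bounded for $t\geq t_*$ and satisfy
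$$e^{Y(t)}-o(1)\le z(t)\le e^{Y'(t)}+o(1).$$

**Proposition 3.** *Under Hypothesis 4, every event of positive probability contained in $\Omega_b$ contains a separated pair.*

**Proposition 4.** *Let $O\subset\operatorname{Int}X$ be a nonempty open set whose forward orbits are uniformly bounded.*

*(i) Given $T_n\to\infty$, there is $z\in O$ such that $T_n^{-1}\int_0^{T_n}d(\varphi_tz,Z_0)\,dt\to0$ along a subsequence.*

*(ii) In network, irreducible and regular games, some point of $O$ has a convergent orbit.*

Hypothesis 4 can fail, for instance with two players whose externalities have opposite signs. The initial profile can then take over the role of the noise.

**Theorem 2.** *Consider an irreducible game, or a network game in which $u_i$ depends only on the actions of $i$ and her neighbors. Make no assumption on the signs of externalities. For each $R$ there is $n_R$ with the following property. If the process starts at a round $n_0\ge n_R$, then for Lebesgue-almost every initial profile it converges to a point of $NE^S$ almost surely on $\Omega_R$.*

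In particular, this covers every game with strict complements. We do not know whether Hypothesis 4 can be removed in the same way in the remaining cases of Theorem 1.

## 4 Non convergence

**Theorem 3.**

*(i) There is an eight-player game satisfying Hypotheses 1–4, with a complete interaction graph and exactly nine Nash equilibria, with the following property. From a nonempty open set of initial profiles, with probability at least $1/2$, the process is bounded, does not converge, and has limit points outside $NE$.*

*(ii) There is an eleven-player game satisfying Hypotheses 1, 2 and 4 in which, from a nonempty open set of initial profiles and with probability at least $1/2$, the process is bounded and $\mathcal L\cap NE=\emptyset$.*

Part (i) contradicts Theorem 1(ii) of BBF as stated. It also shows that regularity in our Theorem 1 cannot be weakened to finiteness of $NE$. Part (ii) shows that Hypothesis 3 is needed in the second assertion of Theorem 1(i).

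In the construction, two players converge very slowly, one from above and one from below. Together they emit a vanishing signal of alternating sign. The signal flips three switches, arranged in a ring, one after the other forever.

# Appendix

The constants $c,C>0$ may change from line to line. We use two groups of standard facts (Smith, 1995).

*Comparison.* For a cooperative system, a subsolution starting below a solution stays below it, and symmetrically for supersolutions. Hence $\varphi_t$ preserves order. Call $e$ a *sub-equilibrium* if $F(e)\ge0$. A solution that dominates a sub-equilibrium at some time does so at all later times.

*Perron–Frobenius.* Let $Q$ have nonnegative off-diagonal entries. Then $\lambda(Q)$ is an eigenvalue, and equals $\lambda(Q_{BB})$ for some irreducible principal block. If $Q$ is irreducible, $\lambda(Q)$ is simple, has positive left and right eigenvectors, and exceeds the real parts of the other eigenvalues. If $\lambda(Q)<0$, then $Qw\ll0$ for some $w\gg0$.

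## A Proof of results of Section 2

**Proof of Proposition 1.** (i) Taylor's formula gives
$$\log x_{n+1}=\log x_n+\gamma_ng(x_n)+\gamma_n\sum_{i<j}\epsilon^i_n\epsilon^j_nV_{ij}(x_n)+O(\gamma_n^2).$$
Therefore
$$Y(t_{n+1})-Y(t_n)=\gamma_ng(x_n)+\sum_{i<j}M^{ij}_{n+1}\big(V_{ij}(x_{n+1})-V_{ij}(x_n)\big)+O(\gamma_n^2).$$
Conclude with $x_{n+1}-x_n=O(\gamma_n)$ and $e^Y-x_n=O(|M_n|+\gamma_n)$.

(ii) Kolmogorov's inequality gives $\mathbb P(\sup_{m\ge k}|M_m|>r)\le C/(kr^2)$. For the first claim take $k=2^l$ and $r=(2k)^{-1/4}$, and use Borel–Cantelli. For the second take $k=2^ln$ and $r=C_0(2kn)^{-1/4}$, and sum over $l$.

(iii) If $x_n\to p$, then $\dot Y\to g(p)$. Since $Y$ is bounded above, $g(p)\le0$, with equality in coordinate $i$ when $p_i>0$. By Hypothesis 1, $p\in NE$.

Under Hypothesis 3 there is $a>0$ such that $g_i(x)\ge g_i(x_i\mathbf e_i)\ge c$ whenever $x_i\le a$. Hence $\liminf x^i_n\ge a$. The same bound holds for interior solutions of (1). ∎

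## B Proof of results of Section 3

### B.1 Proof of Proposition 2

Let $K=[0,R]^N$. For nonempty $B\subset\mathcal N$ put $\lambda_B=\lambda(A_{BB})$ and
$$Z_B=\{x\in K:\ g_i(x)=0\text{ and }A_{ik}(x)=0\text{ for all }i\in B,\ k\notin B\}.$$
If $x\in Z_B$, $i\in B$ and $k\notin B$, the nonnegative function $A_{ik}$ is minimal at $x$. So for every $l$,
$$x_k\,\partial_kA_{il}(x)=x_l\,\partial_lA_{ik}(x)=0.\tag{3}$$
Since $F_B(x)=0$, it follows that the rows of $\sum_kF_k\partial_kA$ indexed by $B$ vanish on $Z_B$.

*Step 1: choice of $\beta$.* Let $x\in Z_B$ have support $S$, and suppose $\lambda_B(x)<0$. Then $A_{BB}(x)$ is invertible, so $B\subset S$. Choose $B'\subset B$ with $A_{B'B'}(x)$ irreducible and $\lambda_{B'}(x)=\lambda_B(x)$.

Consider the points with support $S$ at which $g_B=0$, $A_{BB}$ is invertible and $A_{B'B'}$ is irreducible. They form a smooth manifold, on which $\lambda_{B'}$ is smooth. At $x$, its tangent vectors have zero $B$-coordinates. By (3), $x$ is a critical point of $\lambda_{B'}$ on this manifold.

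By Sard's theorem, the negative values of $\lambda_B$ on $Z_B$ form a null set. The sets $\lambda_B(Z_B)$ are compact, so we can choose $0<\beta<\beta'<1/4$ such that none of them meets $[-\beta',-\beta]$.

*Step 2: duality.* Suppose that no smooth $\Phi$ has $\mathcal T\Phi\gg0$ on $K$. By the Hahn–Banach and Riesz theorems, there are nonnegative finite measures $\nu_i$ on $K$, not all zero, with
$$\sum_i\int(\mathcal T\Phi)_i\,d\nu_i=0\qquad\text{for every smooth }\Phi.\tag{4}$$
Let $K_i$ be the support of $\nu_i$.

Take $\Phi_i=(g_i^2+\delta^2)^{1/2}$. Since $Dg\,F=Ag$,
$$(\mathcal T\Phi)_i=\beta\Phi_i+\sum_{j\ne i}A_{ij}\Big(\Phi_j-\frac{g_ig_j}{\Phi_i}\Big)+A_{ii}\frac{\delta^2}{\Phi_i}\ \ge\ \beta|g_i|-C\delta .$$
Letting $\delta\to0$ shows that $g_i=0$ on $K_i$.

Next take $\Phi=\chi\mathbf e_j$, with $\chi\ge0$ supported off $K_j$. This shows that $x\in K_i$ and $A_{ij}(x)>0$ imply $x\in K_j$.

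For $x\in K_i$, let $B=B_i(x)=\{j:(e^{A(x)})_{ij}>0\}$. The last two facts give $x\in Z_B$.

*Step 3: contradiction.* Take $\Phi(x)=e^{tA(x)}\mathbf 1$. Let $x\in K_i$ and $B=B_i(x)$. The rows of $A(x)$ indexed by $B$ are supported in $B$, and those of $\sum_kF_k\partial_kA$ vanish at $x$. Hence $(D\Phi\,F)_i(x)=0$. By (4), the function
$$m(t)=\sum_i\int(e^{tA}\mathbf 1)_i\,d\nu_i$$
satisfies $m'+\beta m=0$. Thus $m(t)=m(0)e^{-\beta t}$, with $m(0)>0$.

By the definition of $B$, for $t\ge1$,
$$(e^{tA(x)}\mathbf 1)_i=(e^{tA_{BB}(x)}\mathbf 1)_i\ge c(x)\,e^{t\lambda_B(x)},\qquad c(x)>0.$$
Fatou's lemma gives $\lambda_B(x)\le-\beta$, hence $\lambda_B(x)<-\beta'$, for $\nu_i$-almost every $x$. The sets $Z_B\cap\{\lambda_B<-\beta'\}$ are compact by Step 1, so $\|e^{tA_{BB}}\|\le Ce^{-\beta't}$ uniformly on them. Then $m(t)\le Ce^{-\beta't}$, a contradiction.

So some $\Phi$ has $\mathcal T\Phi\gg0$ on $K$, and we rescale it. ∎

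### B.2 Proof of Proposition 3

Fix $R$, and take $\beta,\Phi$ for the box $[0,R+2]^N$. Fix $\tau>0$ so small that solutions starting in $[0,R+1]^N$ stay in $[0,R+2[^N$ up to time $\tau$. Let $J(x)$ be the fundamental matrix at time $\tau$ of $\dot v=A(\varphi_tx)v$. It is nonnegative, and has a positive entry wherever $e^{A(x)}$ does.

**Lemma B.1.** *There are $\kappa,\varepsilon_0>0$ with the following property. Suppose that for $t\ge t_*$ two paths satisfy $e^Y,e^{Y'}\in[0,R+1]^N$ and have errors at most $\eta e^{-(t-t_*)/4}$. If $\varepsilon,\varepsilon'\in[\kappa\eta,\varepsilon_0]$ and*
$$Y+\varepsilon\Phi(e^Y)\ll Y'-\varepsilon'\Phi(e^{Y'})\quad\text{at time }t_*,$$
*then the pair is separated.*

*Proof.* Put $\varepsilon_t=\varepsilon e^{-\beta(t-t_*)}$ and $W=Y+\varepsilon_t\Phi(e^Y)$. Then
$$g(e^W)-\dot W=\varepsilon_t\,\mathcal T\Phi(e^Y)+O\big(\varepsilon_t^2+\eta e^{-(t-t_*)/4}\big).$$
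This is nonnegative if $\kappa$ is large and $\varepsilon_0$ is small. So $W$ is a subsolution. Likewise $W'=Y'-\varepsilon'_t\Phi(e^{Y'})$ is a supersolution. Every solution starting in the open box between $W(t_*)$ and $W'(t_*)$ stays between $W$ and $W'$. ∎

Let $\mathcal E\subset\Omega_R$ have positive probability. Near any point where exploration is effective, some fixed combination $\xi=\sum\alpha_{ij}V_{ij}$ satisfies $J\xi\ge\mathbf 1$. By Hypothesis 4, Proposition 1(iii) and a countable covering, we may shrink $\mathcal E$ so that the following holds. There are one $\alpha$ and one relatively open set $U$ such that $J\xi\ge\mathbf 1$ on $U$ and, on $\mathcal E$, $x_n\in U$ infinitely often.

Fix $k>2/\tau$, to be chosen large, and put $n'=\lceil(1+1/k)n\rceil$. Define events $\mathcal E_n^\pm$ by the three conditions
$$\big|\sqrt n\,(M_n-M_{n'})\mp k\alpha\big|\le1,\qquad \max_{n\le m\le n'}\sqrt n\,|M_m-M_{n'}|\le k|\alpha|+1,$$
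$$|M_m|\le C_0(nm)^{-1/4}\quad\text{for all }m\ge n'.$$
The vectors $(\epsilon^i_m\epsilon^j_m)_{i<j}$ are i.i.d., centered, and have identity covariance. By Donsker's theorem and the full support of Wiener measure, the first two conditions hold with probability bounded below as $n\to\infty$. The third is independent of them and has probability at least $1/2$. So $\mathbb P(\mathcal E_n^\pm)\ge c_k>0$ for large $n$.

By Lévy's zero-one law, there are arbitrarily large $n$ and histories of the first $n$ rounds with $x_n\in U$, given which $\mathcal E$ has probability greater than $1-c_k$. The events $\mathcal E_n^\pm$ are independent of the history. So it extends to two realizations, one in $\mathcal E\cap\mathcal E_n^+$ and one in $\mathcal E\cap\mathcal E_n^-$. Call their paths $Y^\pm$.

In what follows, implied constants do not depend on $k$. We have
$$Y^\pm(t_n)=\log x_n+n^{-1/2}\big(\pm k\xi(x_n)+O(1)\big).$$
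The errors are $O(kn^{-1/2})$ on $[t_n,t_{n'}]$, an interval of length $O(1/k)$. Afterwards they are $O(n^{-1/2}e^{-(t-t_n)/4})$. At time $t_*=t_n+\tau$, Gronwall's inequality therefore gives
$$Y^+(t_*)-Y^-(t_*)=n^{-1/2}\big(2kJ(x_n)\xi(x_n)+O(1)\big)+O(k^2/n).$$
Choose $k$ large, and then $n$ large. Lemma B.1 applies to $(Y^-,Y^+)$ with $\varepsilon=\varepsilon'=O(n^{-1/2})$. ∎

### B.3 Proof of Proposition 4

Choose a segment $\{e^sz^0:s\in I\}\subset O$, with $I$ an open interval, and let $x^s(t)=\varphi_t(e^sz^0)$. For $s<s'$, write $x=x^s$ and $x'=x^{s'}$. Since $x(0)\ll x'(0)$, there is $h_0>0$ such that
$$x(t+h)\le x'(t)\quad\text{and}\quad x(t)\le x'(t+h)\qquad(t\ge0,\ 0\le h\le h_0).\tag{5}$$
A *joint limit point* is a limit point of $(x(t),x'(t))$ as $t\to\infty$. Its orbit also satisfies (5).

**Lemma B.2.** *If a joint limit point $(z,z')$ is recurrent, then $\varphi_hz\le z'$ for all $h\ge0$.*

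*Proof.* Let $H(t)\ge h_0$ be the supremum of those $h$ such that $z(t+h')\le z'(t)$ for all $h'\in[0,h]$. The function $H$ is nondecreasing, and hence constant by recurrence. Suppose it is finite.

For each $t$, some nonconstant coordinate $z_i(\cdot)$ satisfies $z_i(t+H)=z_i'(t)$, since otherwise $H(t)>H$. One index $i$ serves for arbitrarily large $t$. A coordinate of the difference of two ordered solutions remains positive once it is positive. So the equality holds for all $t\ge0$.

Then $z_i(t+h)\le z_i(t+H)$ for $0\le h\le H$, so $z_i$ is eventually nondecreasing. By recurrence it is constant, a contradiction. ∎

**Lemma B.3.** *Every $p\in Z\setminus Z_0$ has a relatively open neighborhood $W$ such that, for all $s<s'$, no joint limit point lies in $(W\cap Z)^2$.*

*Proof.* Choose an irreducible block $A_{BB}(p)$ with $\lambda=\lambda_B(p)>0$, and a left eigenvector $\ell\gg0$. Necessarily $p_B\gg0$. Put $\Gamma(x)=(x_B,A_{BB}(x))$. Choose $\delta>0$ so that $|\Gamma(x)-\Gamma(p)|\le2\delta$ implies $x_B\ge p_B/2$ and $\ell A_{BB}(x)\ge\frac\lambda2\ell$. Let $W$ be a box around $p$ on which $|\Gamma-\Gamma(p)|\le\delta$.

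Along any $x^s$, the vector $v=\partial_s\log x^s$ solves $\dot v=Av$ with $v(0)=\mathbf 1$. The vector $g(x^s(t))$ solves the same equation, so $|g_k|\le Cv_k$ for all $k$. Put
$$L=\langle\ell,v_B\rangle,\qquad P=\sum_{i\in B,\,k\notin B}A_{ik}v_k .$$
While $|\Gamma-\Gamma(p)|\le2\delta$, we have
$$\dot L\ge\tfrac\lambda2L+cP,\qquad|\dot\Gamma|\le C(L+\sqrt P).$$

For the second bound we use Glaeser's inequality: a nonnegative $\mathcal C^2$ function satisfies $|\phi'|\le C\sqrt\phi$ away from the ends of its interval. Apply it to $\partial_kg_i$ in the variable $x_l$, for $i,l\in B$ and $k\notin B$. It gives
$$|F_k\,\partial_kA_{il}|\le C\sqrt{\partial_kg_i}\;x_k|g_k|\le C\sqrt{A_{ik}v_k}.$$

Suppose $x^s(t)\in W$. Let $[t',t]$ be the longest interval ending at $t$ on which $|\Gamma-\Gamma(p)|\le2\delta$. On it,
$$L(r)\le e^{-\lambda(t-r)/2}L(t),\qquad\int_{t'}^te^{\lambda(t-r)/2}P(r)\,dr\le CL(t).$$
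By Cauchy–Schwarz, $\Gamma$ varies by at most $C(L(t)+\sqrt{L(t)})$ on $[t',t]$. Either this variation is at least $\delta$, or $t'=0$ and $L(t)\ge L(0)$. In both cases $L(t)\ge c$, uniformly in $s$ and $t$.

Integrate in $s$. A joint limit point $(z,z')\in W^2$ then satisfies $\langle\ell,\log z'_B-\log z_B\rangle\ge c(s'-s)$. Therefore
$$\langle\ell,g_B(z')-g_B(z)\rangle\ge\tfrac\lambda2\langle\ell,\log z'_B-\log z_B\rangle>0,$$
so $z$ and $z'$ cannot both be zeros of $F$. ∎

**Proof of Proposition 4(i).** By Helly's theorem we may assume that $T_n^{-1}\int_0^{T_n}|x^s(t)|\,dt\to\Lambda(s)$ for every $s$, with $\Lambda$ nondecreasing. Let $s$ be a continuity point of $\Lambda$. Let $\mu$ be a limit point of the occupation measures of $x^s$ on $[0,T_n]$.

For each $s'>s$, a further extraction gives an invariant measure $\hat\mu$ on joint limit points, with first marginal $\mu$. It satisfies
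$$\int|z'-z|\,d\hat\mu=\Lambda(s')-\Lambda(s).$$
By Poincaré recurrence and Lemma B.2,
$$\int\sup_{h\ge0}(\varphi_hz-z)_i\,d\mu\le\Lambda(s')-\Lambda(s).$$
Letting $s'\downarrow s$ shows that $\varphi_hz\le z$ for all $h\geq 0$, $\mu$-almost everywhere. By invariance, $\mu(Z)=1$.

Suppose the support of $\mu$ contains some $p\notin Z_0$. If $s'$ is also a continuity point, then $\hat\mu$ is carried by $Z^2$. Lemma B.3 gives
$$\Lambda(s')-\Lambda(s)\ge\int_W d(z,X\setminus W)\,d\mu>0.$$
The lower bound does not depend on $s'$, which contradicts continuity at $s$. Hence $\mu(Z_0)=1$. ∎

**Proof of Proposition 4(ii) for regular games.** By (i), some orbit has a limit point $p\in Z_0$. Let $S$ be its support. Regularity gives $\lambda(DF_{SS}(p))<0$, and $g_j(p)\ne0$ for $j\notin S$. Choose $w$, positive on $S$ and zero elsewhere, with $DF_{SS}(p)w_S\ll0$.

Suppose $g_j(p)>0$ for some $j\notin S$. For small $\delta,\delta'>0$, the point $p-\delta w+\delta'\mathbf e_j$ is a sub-equilibrium. The orbit is interior and approaches $p$, so it dominates such a point at some time. Then $x_j\ge\delta'$ from that time on, contradicting $p_j=0$.

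Hence $\lambda(DF(p))<0$, and the orbit converges to $p$. ∎

We treat network games and irreducible games together. In the irreducible case, the orbits considered stay in a compact subset of $\operatorname{Int}X$ (Appendix A), and we regard all players as linked. A *component* of a profile is a connected component of the graph induced on its support.

**Lemma B.4.** *Let $z\le z'$ be solutions in $[0,R]^N$ on $[t-1,t]$, and put $\Delta=z'-z$. In the irreducible case, assume that they lie in a fixed compact subset of $\operatorname{Int}X$. If $j\sim k$, then $z'_k(t)\Delta_j(t)\le C\Delta_k(t)$.*

*Proof.* We have $\dot\Delta=\bar A\Delta$, where $\bar A$ is the mean of $DF$ on the segment from $z$ to $z'$. Let $\Psi$ be the fundamental matrix over $[t-1,t]$. In the irreducible case, $c\le\Psi_{il}\le C$ by compactness, which suffices.

In a network game the diagonal of $\bar A$ is bounded. The off-diagonal entry $\bar A_{il}$ lies between $cz'_i(t)$ and $Cz'_i(t)$ if $i\sim l$, and is zero otherwise. For each walk from $l$ to $i$, form the product of the numbers $z'_m(t)/R$ over all its vertices but the first. Let $\pi_{il}$ be the largest such product, with $\pi_{ii}=1$, and $\pi_{il}=0$ if there is no walk.

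Add a multiple of the identity to make $\bar A$ nonnegative. The series expansion of $\Psi$ then gives $c\pi\le\Psi\le C\pi$. Conclude with $\pi_{kl}\ge\pi_{jl}\,z'_k(t)/R$. ∎

In particular, on a connected set of players where $z'$ is positive, $\Delta$ is either zero or positive in every coordinate.

**Proof of Proposition 4(ii) for network and irreducible games.** The coordinatewise lower limit of $x^s(t)$ is nondecreasing in $s$. Fix a continuity point $s$. Write $x=x^s$, let $\underline x$ be its lower limit, and let $\omega(x)$ be its limit set. By continuity:

($*$) If $e$ is a sub-equilibrium and $e\not\le\underline x$, then for $s'>s$ close to $s$, the orbit $x'=x^{s'}$ never dominates $e$.

We show that $x$ converges.

*Step 1: every minimal set $\mathcal M\subset\omega(x)$ is a point.* The support is constant on $\mathcal M$. Suppose that the projection $\mathcal M_S$ on some component $S$ is not a point. Let $e=(\sup\mathcal M_S,0)$, so that $e\not\le\underline x$. This is a sub-equilibrium: $F_i$ vanishes at a point of $\mathcal M$ maximizing coordinate $i$, and $F_i$ is nondecreasing in the other coordinates.

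Fix any $s'>s$. The joint limit points over $\mathcal M$ form a compact invariant set, which contains a recurrent point $(z,z')$. By Lemma B.2, $z'\ge\mathcal M$. By Lemma B.4, for each $m\in\mathcal M$ the vector $(\varphi_1z'-m)_S$ is zero or positive.

If it were zero, $\mathcal M_S$ would have a greatest element. The flow on $\mathcal M_S$ is order preserving and onto, so it would fix this element, contradicting minimality. Hence $(\varphi_1z')_S\gg e_S$. So $x'$ dominates $e$ at some time, contradicting ($*$).

*Step 2: if $p\in\omega(x)$, $S$ is a component of $p$, and $g_S(p)=0$, then $p_S=\underline x_S$.* Suppose not, and take a counterexample with $|S|$ maximal. Let $\partial S$ be the set of outside neighbors of $S$, and $\bar S=S\cup\partial S$. Let $Q=DF_{SS}(p)$ and $\lambda=\lambda(Q)$. Take positive left and right eigenvectors $\ell,w$ with $\langle\ell,w\rangle=1$.

There is no sub-equilibrium $(e_S,0)$ with $e_S\ll p_S$ close to $p_S$. Indeed, $x$ would dominate it at some time, giving $\underline x_S\geq e_S$. In particular $\lambda\ge0$.

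By ($*$), we can fix $x'$ that never dominates the zero $(p_S,0)$. Put
$$\Delta=x'-x,\qquad L=\langle\ell,\Delta_S\rangle,\qquad\rho=|x_{\bar S}-p_{\bar S}|.$$
At each time some $i\in S$ has $x'_i\le p_i$, hence $\Delta_i\le\rho$. When $\rho$ is small and $t\geq 1$, Lemma B.4 therefore gives
$$\Delta_j\le C\Delta_i\ \ (j\in\bar S,\ i\in S),\qquad L\le C\rho,\qquad\dot L\ge(\lambda-C\rho)L+c\sum_{j\in\partial S}\Delta_j.\tag{6}$$

We have $\liminf\rho=0<\limsup\rho$. So for small $\delta>0$ there are intervals $[a_n,b_n]$, with $a_n\to\infty$, on which $\rho\le\delta$, $\rho(a_n)=\delta$ and $\rho(b_n)\to0$. Their lengths tend to infinity, because $|\dot\rho|\le C\rho$.

*Case $\lambda>0$.* On $[a_n,b_n]$ we have $L(t)\le e^{-\lambda(b_n-t)/2}L(b_n)$. By (5) and (6),
$$|x_{\bar S}(t+h)-x_{\bar S}(t)|\le C\big(L(t)+L(t+h)\big)\qquad(0\le h\le h_0).$$
Summing over steps of length $h_0$ gives $\delta-\rho(b_n)\le C'\rho(b_n)$, with $C'$ independent of $n$. This is absurd.

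*Case $\lambda=0$.* The implicit function theorem gives a smooth curve $\zeta(\sigma)=p_S+\sigma w+O(\sigma^2)$ with
$$\langle\ell,\zeta(\sigma)-p_S\rangle=\sigma,\qquad F_S(\zeta(\sigma),0)=f(\sigma)w,\qquad f(\sigma)=O(\sigma^2).$$
It contains all zeros of $F_S(\cdot,0)$ near $p_S$. There are no sub-equilibria just below $p_S$, so $f(\sigma)<0$ for small $\sigma<0$.

Let $(z,z')$ be the orbit of a limit point of $(x(a_n),x'(a_n))$. From now on, $\Delta,L,\rho$ refer to this orbit. For $t\ge0$ we have $0<\rho\le\delta$, the inequalities (6) hold, and $z_S\gg p_S$ never holds. Let $S'\supset S$ be the component of $z$ containing $S$.

Suppose $g_{S'}(z(0))=0$. For small $\delta$ we have $z_S(0)\ne\underline x_S$, so maximality forces $S'=S$. Then $z_S(0)=\zeta(\sigma)$ with $f(\sigma)=0$ and $\sigma\neq0$. Both signs of $\sigma$ have been excluded. So $z$ moves on $S'$. By (5) and Lemma B.4, $\Delta_{S'}\gg0$.

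We will show that $\rho$ decays exponentially. Then $\dot L\ge-C\rho L$ keeps $L$ away from zero, contradicting $L\le C\rho$. Put $\bar\rho(t)=\sup_{t'\ge t}\rho(t')$ and $\Pi=\sum_{j\in\partial S}z_j$.

*(a) The neighbors are negligible:*
$$\Pi(t)+\int_t^\infty\Pi=o(\bar\rho(t)).\tag{7}$$
Take $j\in\partial S$ with $z_j>0$. Set $\psi=\Delta_j/z'_j\in\,]0,1[$ and $E=(1-\psi)L$. Since $j$ has a neighbor in $S$,
$$\dot\psi=(1-\psi)\big(g_j(z')-g_j(z)\big)\ge cE-C\psi z_j .$$
Thus $\Theta:=\dot\psi+C\psi z_j\ge cE\ge0$. By (6),
$$\dot E\ge-C\rho E+c\psi z_j-L\dot\psi\ge c\psi z_j-C\rho\,\Theta .$$
For small $\delta$, it follows that $\dot E+C\bar\rho(t)\dot\psi\ge c\psi z_j$ on $[t,\infty[$.

As $E$ and $\psi$ are bounded, $\psi z_j$ is integrable. Hence so are $\Theta$ and $E$, and $\psi$ has a limit $\psi_\infty$. Integrating up to times at which $E\to0$ gives
$$c\int_t^\infty\psi z_j\le C\bar\rho(t)\big(\psi_\infty-\psi(t)\big).$$
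So $\psi_\infty>0$ and $\int_t^\infty z_j=o(\bar\rho(t))$. Finally $z_j(t)\le C\int_t^{t+1}z_j$. This proves (7).

*(b) Exponential decay.* Write $z_S=\zeta(\sigma)+r$ with $\langle\ell,r\rangle=0$. Then $\rho$ is comparable to $|\sigma|+|r|+\Pi$. Since $z_S\gg p_S$ never holds, $\sigma\le C|r|$. Consequently $f(\sigma)\le-|f(\sigma)|+C\rho|r|$.

The eigenvalues of $Q$ on $\ker\ell$ have negative real parts, and $F_S(z)=f(\sigma)w+Qr+O(\rho|r|+\Pi)$. In a suitable Euclidean norm, and for some $\mu>0$,
$$\dot\sigma\le-|f(\sigma)|+C\rho\|r\|+C\Pi,\qquad\tfrac{d}{dt}\|r\|\le-\mu\|r\|+C\rho|f(\sigma)|+C\Pi .$$
For a large constant $C_1$ and small $\delta$, these combine on $[t,\infty[$ into
$$\big(\sigma+C_1\bar\rho(t)\|r\|\big)'\le-\tfrac12|f(\sigma)|+C\Pi.\tag{8}$$

So $f(\sigma)$ is integrable. Then $r$ is integrable and tends to zero, and $\sigma$ converges to a nonpositive zero of $f$, which must be $0$. Integrating (8) over $[t,\infty[$ and using (7) gives $-\sigma(t)\le o(\bar\rho(t))$. Hence $\rho\le C\|r\|+o(\bar\rho)$.

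The inequality for $r$ gives $\|r(t')\|\le e^{-\mu(t'-t)}\|r(t)\|+o(\bar\rho(t))$, uniformly in $t'\ge t$. So for a fixed large $T$ and all large $t$, we have $\bar\rho(t+T)\le\bar\rho(t)/2$. This completes Step 2.

*Step 3: convergence.* By Steps 1 and 2, the only minimal set in $\omega(x)$ is $\{p\}$, where $p=\underline x$. Suppose $z\in\omega(x)$ and $z\ne p$. Then $z\ge p$, and $z_S\ne p_S$ for some component $S$ of $z$. By Lemma B.4, $z_S(t)\gg p_S$ for all $t\in\mathbb R$.

The backward limit set of $z$ contains $p$, so $z_S(-T)\le z_S(0)$ for some $T>0$. Since $(z_S,0)$ solves (1), we get $z_S(t+T)\ge z_S(t)$ for all $t\ge0$. Thus $z_S$ stays away from $p_S$ in forward time. But the forward limit set of $z$ also contains $p$. This contradiction gives $\omega(x)=\{p\}$. ∎

### B.4 Proof of Theorem 1

(i) By (2) and Proposition 1(iii), it suffices to show that $\mathcal L\cap Z_0\ne\emptyset$ almost surely on $\Omega_b$. Put $\Lambda=\limsup_T T^{-1}\int_0^T|e^{Y(t)}|\,dt$. If the claim fails, then for some rationals $r$ and $\delta>0$ the event
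$$\Omega_b\cap\{\liminf d(x_n,Z_0)>\delta,\ \ r\le\Lambda<r+\delta\}$$
has positive probability. By Proposition 3 it contains a separated pair $(Y,Y')$.

Let $T_n$ realize the upper limit for $Y$. Every solution $z$ lying between the pair satisfies $|z-e^Y|\le|e^{Y'}|-|e^Y|+o(1)$. So the average of $|z-e^Y|$ up to time $T_n$ has upper limit less than $\delta$. By Proposition 4(i), for one such $z$ the average of $d(z,Z_0)$ tends to zero along a subsequence. This contradicts $\liminf d(x_n,Z_0)>\delta$.

(ii) If convergence fails with positive probability, then for some $i$ and some rational $r$ the event
$$\Omega_b\cap\{\liminf x^i_n<r<\limsup x^i_n\}$$
has positive probability. It contains a separated pair $(x_n),(x'_n)$. By Proposition 4(ii), some solution between them converges, say to $q$. Then
$$r<\limsup x_n^i\le q_i\le\liminf x_n'^{\,i}<r,$$
which is absurd. The limit is stable by (i). ∎

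### B.5 Proof of Theorem 2

In logarithmic coordinates, round $m$ acts by a map with Jacobian
$$I+\gamma_m\Big(A(x_m)+\sum_{i<j}\epsilon^i_m\epsilon^j_mA^{ij}(x_m)+\gamma_mR_m\Big),$$
where $A^{ij}$ is the Jacobian of $y\mapsto V_{ij}(e^y)$ and $R_m$ is bounded. Choose $n_R$ so that these maps are local diffeomorphisms on $]0,R]^N$ for $m\ge n_R$.

Fix a sign sequence with $|M_m|\le m^{-1/4}$ for large $m$. We show that every set of positive measure of initial profiles whose trajectories stay in $]0,R]^N$ contains a separated pair. The argument of Section B.4, with Lebesgue measure in place of $\mathbb P$, and Fubini's theorem then finish the proof.

In the irreducible case, shrink the set so that all its trajectories lie in $[a/2,R]^N$ after a common round, with $a$ as in Appendix A. Work on $[a/4,R+1]^N$, with the complete graph. In the network case, work on $]0,R+1]^N$.

*Monotonicity.* Let $G_n$ be the map, in logarithmic coordinates, from round $n$ to the first round $m$ with $t_m\ge t_n+\tau$. By Proposition 1, the intermediate iterates from $\log x$ stay within $o(1)$ of $\log\varphi_{t_m-t_n}x$, uniformly in $x$.

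Define $\pi_{il}$ as in Lemma B.4, now multiplying the numbers $x_m/(R+2)$ over all vertices of the walk but the last. Let $\|P\|$ be the least constant with $|P_{il}|\le\|P\|\pi_{il}$ for all $i,l$. Since $\pi_{ik}\pi_{kl}\le\pi_{il}$, we have $\|PP'\|\le N\|P\|\|P'\|$.

In each of $A$, $A^{ij}$ and $R_m$, entry $(i,l)$ vanishes unless $l=i$ or $l\sim i$. It is the $l$-th action times a bounded function, which is Lipschitz for $A$ and $A^{ij}$. In this norm, and uniformly in $x$, we therefore have:

- these matrices are bounded;
- $A(x_m)-A(\varphi_{t_m-t_n}x)=o(1)$;
- $A^{ij}(x_m)$ and the partial products $P_m$ of the Jacobians are bounded, with increments $O(\gamma_m)$.

Summation by parts shows that the partial sums of $\gamma_m\epsilon^i_m\epsilon^j_mA^{ij}(x_m)P_m$ are $O(n^{-1/4})$. Gronwall's inequality gives $\|DG_n-J(x)\|\to0$ uniformly. As in Lemma B.4, $J(x)\ge c\pi$. Hence $DG_n\ge0$ for large $n$, and $G_n$ preserves order.

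*Separation.* Choose $\theta>0$ such that $\tilde\Phi=\Phi+\theta\mathbf 1$ satisfies $\mathcal T\tilde\Phi\ge\frac12\mathbf 1$. Variation of constants gives
$$J(x)\tilde\Phi(x)\ge e^{-\beta\tau}\tilde\Phi(\varphi_\tau x)+c\mathbf 1.$$
So for large $n$ and small $\varepsilon$,
$$G_n\big(y+\varepsilon\tilde\Phi(e^y)\big)\ge G_n(y)+\varepsilon e^{-\beta\tau}\tilde\Phi\big(e^{G_n(y)}\big).$$

The image of our set at a late round has positive measure. So it contains two points with $\log x'-\log x=r\mathbf 1$ and $r>0$. By induction, after $k$ blocks of rounds their logarithms differ by at least $\varepsilon_k(\Phi(x)+\theta\mathbf 1)$. Here $\varepsilon_k=\varepsilon e^{-\beta\tau k}$, and $x$ is the current lower profile.

At that time, the errors and the differences $Y-\log x$ and $Y'-\log x'$ are $O(e^{-\tau k/4})=o(\varepsilon_k)$. For large $k$, Lemma B.1 applies with $\varepsilon=\varepsilon_k$ and $\varepsilon'=O(e^{-\tau k/4})$. ∎

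## C Proof of results of Section 4

**Proof of Theorem 3(i).** *The game.* Denote the eight actions, minus $4$, by $p$, $q$ and $a_k,b_k$ for $k\in\mathbb Z/3$. We use the following smooth functions:

- $G(r)=r|r|e^{-3/|r|}$;
- $s_k(q)=e^{-1/q}\sin(1/q-2\pi k/3)$ for $q>0$, and $s_k(q)=0$ otherwise, so that $|s_k'|\le4\sqrt2\,e^{-2}<1$;
- $m$, odd and nondecreasing, with $m(r)=r$ on $[0,1]$ and $m(r)<\min(r,2)$ for $r>1$;
- $\chi$, positive on $]-1,1[$ and zero elsewhere, with $|\chi'|\le1$.

Put $\sigma_k=\tanh(p+q+s_k(q))$ and
$$f_p=-G(p),\qquad f_q=-G(q),\qquad f_{b_k}=m(a_k)-b_k,$$
$$f_{a_k}=m(b_k)+\chi(b_k)\tanh a_{k-1}+\sigma_k-a_k .$$
Let $\varrho$ be smooth and positive, with $\varrho(r)=1/r$ for $r\ge1$. For a small $\varepsilon>0$, define
$$u_i(x)=\varepsilon\int_0^{x_i}\varrho(r)f_i(r,x_{-i})\,dr+\varepsilon\sum_{j\ne i}x_j .$$

Each $f_i$ is nondecreasing in the others' actions. It is strictly decreasing and eventually negative in the player's own action, and it is positive at $x=0$. All externalities are positive. So the game has strategic complements, satisfies Hypotheses 1–4, and has a complete interaction graph. Also $F=\varepsilon f$ where $x\ge\mathbf 1$.

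The Nash equilibria are the zeros of $f$. They satisfy $p=q=0$, $a_k=b_k\in[-1,1]$ and $\chi(a_k)\tanh a_{k-1}=0$. Hence $a\in\{-1,1\}^3$ or $a=0$, which gives nine equilibria.

*Reduction.* Let $\theta_0$ be a large multiple of $2\pi$. Start near the profile
$$q=-p=1/\theta_0,\quad a_0=b_0=0,\quad a_1=b_1=-2,\quad a_2=b_2=2 .$$
For this game, the error bound of Proposition 1 is $C\varepsilon(|M_n|+\gamma_n)$, with $C$ independent of $\varepsilon\le1$.

Given $\eta>0$, choose $n_0$ large enough that, with probability at least $1/2$, $|M_n|\le n^{-1/4}$ for all $n\ge n_0$. Then choose $\varepsilon$ so small that the first $n_0$ rounds move the profile as little as we wish. Use the time $\tau=\varepsilon(t-t_{n_0})$. If $n_0$ is large enough, the path $e^Y-4\cdot\mathbf 1$ follows the field $f$ with error at most $\eta e^{-\tau/4}$, as long as it stays in $[-3,3]^8$.

The estimates below keep $p$, $q$ and $\sigma_k$ small. The field then points strictly inward in the coordinates $a_k,b_k$, so the path never leaves this box.

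*The signal.* Put $\Xi(r)=e^{3/r}/3$, so that $\Xi'=-1/G$. For small $r>0$ we have $1/G(r)\le\Xi(r)^2$. As long as $\Xi(q)$ is at most its initial value plus $2\tau+1$,
$$\Big|\frac{d}{d\tau}\Xi(q)-1\Big|\le\eta e^{-\tau/4}\,\Xi(q)^2 .$$
For small $\eta$, the right side is at most $1/2$ and has integral at most $1$, so the condition holds forever. The same applies to $-p$. Hence $|\Xi(q)-\Xi(-p)|\le3$.

With $\theta=1/q$, we obtain $|p+q|\le Ce^{-3\theta}$ and
$$\tfrac12e^{-3\theta}\le\dot\theta\le2e^{-3\theta},\qquad\sigma_k=e^{-\theta}\sin\vartheta_k+O(e^{-3\theta}),$$
where $\vartheta_k=\theta-2\pi k/3$ modulo $2\pi$. For small $\eta$, all errors are at most $e^{-2\theta}$.

*The switches.* Let $\alpha=\pi/9$. Consider a time interval on which $\vartheta_k$ runs from $\alpha$ to $8\alpha$. Let $\tau_*$ and $\theta_*$ be the values of $\tau$ and $\theta$ at its start. On it, $\sigma_k\ge4\delta$ and the errors are at most $\delta/2$, where $\delta=ce^{-\theta_*}$. Put
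$$r(\tau)=\min\{1,\,-4+\delta(\tau-\tau_*)\}.$$

We have $m(r)\ge r$ and $m(r+2\delta)\ge r+\frac32\delta$. So $(r+2\delta,r)$ is a subsolution for $(a_k,b_k)$, provided that $a_{k-1}\ge0$ while $r<1$. Once $r=1$, we have $\chi(r)=0$, and the value of $a_{k-1}$ no longer matters.

Reaching $r=1$ takes time $5/\delta$. This is far less than the time, at least $\frac\alpha2e^{3\theta_*}$, that $\vartheta_k$ needs to reach $2\alpha$. With the symmetric argument for negative signals, we obtain:

- if $a_{k-1}\ge0$ while $\vartheta_k\in[\alpha,2\alpha]$, then $a_k\ge1$ while $\vartheta_k\in[2\alpha,8\alpha]$;
- if $a_{k-1}\le0$ while $\vartheta_k\in[10\alpha,11\alpha]$, then $a_k\le-1$ while $\vartheta_k\in[11\alpha,17\alpha]$.

Now $\vartheta_{k-1}=\vartheta_k+6\alpha$. So each premise is supplied by the conclusion for switch $k-1$, whose own premise concerns an earlier time. Initially $\vartheta_2\approx6\alpha$ and $\vartheta_1\approx12\alpha$. The constant subsolution $(1+2\delta,1)$ and its mirror image hold these two switches in place, which starts the induction.

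Hence each $a_k$ is at least $1$, and at most $-1$, at arbitrarily late times. The set $\mathcal L$ is connected, because $x_{n+1}-x_n\to0$, and it is not a point. Since $NE$ is finite, $\mathcal L\not\subset NE$. ∎

**Proof of Theorem 3(ii).** Add three players, with actions $d_k$ starting near $1$ and marginal payoffs $\varepsilon(\chi_0(a_k)-d_k)$. Here $\chi_0$ is smooth and nondecreasing, equal to $-1$ on $]-\infty,0]$ and to a constant $c_0\in\,]0,1[$ on $[1,+\infty[$. As before, include the term $\varepsilon\sum_{j\ne i}x_j$ in every payoff. Hypotheses 1, 2 and 4 hold, the $d_k$ stay bounded, and the analysis of the first eight players is unchanged.

Since $\dot\theta$ is comparable to $e^{-3\theta}$, the fraction of $[0,\tau]$ during which $a_k\le-1$ has lower limit at least an absolute constant $c_1>0$. Take $c_0<c_1$. Then $\log d_k\to-\infty$.

The three ranges $\vartheta_k\in[2\alpha,8\alpha]$ cover all values of $\theta$. So at every limit point some $a_k$ is at least $1$. The corresponding new player then plays $0$ while her marginal payoff is $\varepsilon c_0>0$. No limit point is a Nash equilibrium. ∎
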